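\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setup}{Setup~\thesection}

\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\gch{\axiomfont{GCH}}
\newcommand\sch{\axiomfont{SCH}}
\newcommand\s{\subseteq}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\ord}{Ord}

\title[Down to $\aleph_\omega$ without Prikry forcing]{Stationary reflection and the failure of SCH:\\ Down to $\aleph_\omega$ without Prikry forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

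\begin{document}
\begin{abstract}
We give a short proof of the theorem of Poveda, Rinot and Sinapova that $\gch$ may fail for the first time at $\aleph_\omega$
while every stationary subset of $\aleph_{\omega+1}$ reflects.
The proof starts from one supercompact cardinal and uses an iterated ultrapower, closed forcing and L\'evy collapses.
\end{abstract}
\maketitle

\section{Introduction}

By Easton's theorem \cite{Easton}, the axioms of $\zfc$ say very little about the powers of regular cardinals.
Singular cardinals are another matter. Silver \cite{Silver} proved that the generalized continuum hypothesis ($\gch$)
cannot fail for the first time at a singular cardinal of uncountable cofinality.
This is an instance of \emph{compactness}: what happens below a cardinal dictates what happens at the cardinal.
Two theorems of Magidor show that, around $\aleph_\omega$, compactness may go either way.
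The first one violates the singular cardinals hypothesis ($\sch$).

\begin{mthm}[Magidor, \cite{Mag77}]\label{thm1}
Relative to a supercompact cardinal with a huge cardinal above it,
$\gch$ may hold below $\aleph_\omega$ while $2^{\aleph_\omega}=\aleph_{\omega+2}$.
\end{mthm}

For the second, recall that a set of ordinals $S$ \emph{reflects at} $\gamma$ iff $\cf(\gamma)>\omega$ and $S\cap\gamma$ is stationary in $\gamma$.

\begin{mthm}[Magidor, \cite{Mag82}]\label{thm2}
Relative to infinitely many supercompact cardinals,
every stationary subset of $\aleph_{\omega+1}$ may reflect at some $\gamma<\aleph_{\omega+1}$.
\end{mthm}

At a large singular cardinal $\kappa$, the failure of $\sch$ was combined with stationary reflection at $\kappa^+$
by Sharon \cite{Sharon}, by Poveda, Rinot and Sinapova \cite{PartII}, by Ben-Neria, Hayut and Unger \cite{BHU}, and by Gitik \cite{Gitik}.

Two routes down to $\aleph_\omega$ are known.
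Poveda, Rinot and Sinapova \cite{PartIII} proved, from infinitely many supercompact cardinals, that the conclusions of Theorems \ref{thm1} and~\ref{thm2} are compatible.
They begin with an extender-based Prikry forcing with collapses, and then destroy the non-reflecting stationary sets one at a time,
in a Prikry-type iteration of length $\kappa^{++}$.
Independently, Ben-Neria, Hayut and Unger \cite{BHU} obtained reflection at $\aleph_{\omega+1}$ with the failure of $\sch$ from less than one supercompact cardinal.
They combine the analysis of Prikry extensions through iterated ultrapowers, due to Hayut and Unger \cite{HU},
with Merimovich's construction \cite{Mer} of generics for the extender-based Prikry forcing of Gitik and Magidor \cite{GM}.
For related results at $\aleph_{\omega_1}$, see \cite{BS,Oren}.

The purpose of this paper is to give a short and self-contained proof of the theorem of \cite{PartIII}, in the following form.

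\begin{mainthm}
If there is a supercompact cardinal, then some forcing extension satisfies all of the following:
\begin{enumerate}
\item $2^{\aleph_n}=\aleph_{n+1}$ for all $n<\omega$;
\item $2^{\aleph_\omega}=\aleph_{\omega+2}$;
\item any finitely many stationary subsets of $\aleph_{\omega+1}$ reflect at a common ordinal $\gamma<\aleph_{\omega+1}$.
\end{enumerate}
\end{mainthm}

What is new is the proof; a weaker hypothesis and finite simultaneous reflection are already features of \cite{BHU}.
No Prikry-type forcing is defined here, so there is no Prikry lemma, no iteration scheme and no bookkeeping.
Nor do we need an intersection theorem in the style of Bukovsk\'y and Dehornoy, or a forcing that shoots a club through the successor of a singular cardinal.
Beyond textbook material on forcing and ultrapowers \cite{Cummings,Jech}, two results are quoted:
Laver's indestructibility theorem \cite{Laver} and Bukovsk\'y's characterization of generic extensions \cite{Buk73}.
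The latter is not needed for the consistency result.

\subsection{Road map}
Here is an outline of the argument, together with the origin of its ingredients.
\begin{itemize}
\item In Section~\ref{sec:iteration}, we iterate a $(\kappa,\kappa^{++})$-extender embedding $j:V\to M$,
obtaining models $M_n$ for $n\le\omega$, and we build a generic over $M$ for a L\'evy collapse. This material is standard.

\item Section~\ref{sec:poset} contains the main new step, Lemma~\ref{key}.
A $\kappa^+$-closed forcing, with generic $H$, produces a pair $(C,K)$ that is generic over $M[j(H)]$.
Here $C$ is a club in $j(\kappa^+)$ that omits $j(\alpha)$ whenever $\cf(\alpha)=\kappa$,
and $K$ is a function that sends $j(\alpha)$ back to $\alpha$ for every $\alpha<\kappa^{++}$.
The function comes from Woodin's surgery argument (see \cite{Cummings}), used as in \cite{Mer,BHU}.
The club replaces the club shooting of \cite{HU,Oren}.
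The genericity over $M[j(H)]$ is modeled on a lemma of Cummings and Woodin that is used in \cite[\S2]{HU}.

\item In Section~\ref{sec:model}, we repeat this step $\omega$ times and adjoin the results, along with the collapses, to $M_\omega$.
This gives our model $W$. The functions $K$ witness the failure of $\sch$.
The intersection of the clubs $C$ misses the usual non-reflecting set, namely, the set of ordinals of $M_\omega$-cofinality $j_\omega(\kappa)$.
The cardinals of $W$ are computed from the fact that $W$ is included in a generic extension $N_n$ of each $M_n$.
This way of dispensing with an explicit forcing is taken from Hayut \cite{Hayut}.

\item In Section~\ref{sec:reflection}, we follow the strategy of Hayut and Unger \cite{HU}.
A stationary set of $W$ pulls back to a stationary set of $N_n$ for all large $n$, and there it reflects for classical reasons.

\item In Section~\ref{sec:main}, we check, as in \cite{Hayut}, that $W$ is a generic extension of $M_\omega$.
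The Main Theorem then follows by elementarity.
\end{itemize}

\subsection{Notation and conventions}
Stronger conditions are smaller.
A poset is \emph{$\theta$-closed} (resp.\ \emph{$\theta$-directed-closed}) iff each of its decreasing sequences (resp.\ directed subsets) of size less than $\theta$ has a lower bound.
The set of limit ordinals below $\nu$ of cofinality $\theta$ is denoted by $E^\nu_\theta$, and $E^\nu_{<\theta}$ has the analogous meaning.
We write $e[X]$ for the pointwise image of $X$ under $e$.
The following observation will be used twice.
\begin{itemize}
\item[$(\dagger)$] Suppose that $\cf(\beta)>\omega$, that $e:\beta\to\ord$ is strictly increasing, and that $T\s\beta$ is a stationary set of limit ordinals at which $e$ is continuous.
Then $e[T]$ is stationary in $\sup e[\beta]$.
\end{itemize}
Indeed, on the limit ordinals below $\beta$, the map $\alpha\mapsto\sup e[\alpha]$ is strictly increasing, continuous and cofinal in $\sup e[\beta]$, and it agrees with $e$ on $T$.

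\section{The iterated ultrapower}\label{sec:iteration}

\begin{setup}
Until the last theorem of the paper, we assume that:
\begin{itemize}
\item $\kappa$ is supercompact, and remains so after any $\kappa$-directed-closed forcing;
\item $\mu:=\kappa^+$ and $\lambda:=\kappa^{++}$ satisfy $2^\kappa=\mu$ and $2^\mu=\lambda$.
\end{itemize}
We do not assume $\gch$ below $\kappa$.
\end{setup}

Let $i:V\to N$ witness that $\kappa$ is $\lambda$-supercompact, and let $j:V\to M$ be the ultrapower by the $(\kappa,\lambda)$-extender derived from $i$.

\begin{lemma}\label{extender}
\hfill
\begin{enumerate}
\item $\crit(j)=\kappa$, $j(\kappa)>\lambda$, and $M=\{j(f)(a)\mid f:\kappa\to V,\ a<\lambda\}$;
\item $M\models 2^\kappa=\kappa^+=\mu\ \&\ 2^\mu=\mu^+=\lambda$;
\item $M$ is closed under $\kappa$-sequences.
\end{enumerate}
\end{lemma}
\begin{proof}
$M$ is the transitive collapse of $X:=\{i(f)(a)\mid f:\kappa\to V,\ a<\lambda\}\prec N$.
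Clauses (1) and (2) hold because $\lambda+1\s X$.
As $\lambda^\kappa=\lambda$ in $N$, we also have ${}^\kappa\lambda\s X$.
Together with $\langle i(f_\xi)\mid\xi<\kappa\rangle=i(\langle f_\xi\mid \xi<\kappa\rangle)\mathbin{\upharpoonright}\kappa\in X$, this gives Clause~(3).
\end{proof}

Let $\langle M_n,j_{m,n}\mid m\le n\le\omega\rangle$ be the iteration of $j$.
So $M_0=V$, the map $j_{n,n+1}$ is the ultrapower of $M_n$ by the image of our extender, and $M_\omega$ is the direct limit.
By Gaifman's argument (see \cite[Chapter~19]{Jech}), $M_\omega$ is well-founded, and we take it to be transitive.
For $n\le\omega$, write $j_n:=j_{0,n}$ and $(\kappa_n,\mu_n,\lambda_n):=j_n(\kappa,\mu,\lambda)$.

For $n<\omega$, the part of the iteration from $n$ onward is definable in $M_n$, in the same way that the whole iteration is definable in $V$.
We have $\crit(j_{n,\omega})=\kappa_n$ and $\lambda_n<\kappa_{n+1}$, and the models $M_n\supseteq M_{n+1}\supseteq\dots\supseteq M_\omega$ have the same $V_{\kappa_n+1}$.
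Every element of $M_\omega$ lies in the range of $j_{n,\omega}$ for all large $n<\omega$. In particular, $\kappa_\omega=\sup_{n<\omega}\kappa_n$.

\begin{lemma}\label{cover}
Let $m<n\le\omega$.
\begin{enumerate}
\item Every $x\in M_n$ belongs to $j_{m,n}(X)$ for some $X\in M_m$ with $|X|^{M_m}\le\kappa_m$.
\item $j_{m,n}$ maps $\mu_m$ cofinally into $\mu_n$, and $\lambda_m$ cofinally into $\lambda_n$.
\item If $\mathbb P$ is a $\mu_m$-closed poset of $M_m$, then every dense open subset of $j_{m,n}(\mathbb P)$ in $M_n$ includes $j_{m,n}(D)$
for some dense open $D\s\mathbb P$ in $M_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By elementarity, we may assume that $m=0$.

(1) For $n=1$, note that $j(f)(a)\in j(f[\kappa])$.
Suppose that the assertion holds for $n$, and let $x\in M_{n+1}$.
By the first case, applied in $M_n$, we have $x\in j_{n,n+1}(Y)$ for some $Y$ of size at most $\kappa_n$ in $M_n$.
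Find $\mathcal X$ of size at most $\kappa$ with $Y\in j_n(\mathcal X)$, and let $X$ be the union of those members of $\mathcal X$ that have size at most $\kappa$.
The case $n=\omega$ follows from the finite ones.

(2) This follows from (1), as $\mu$ and $\lambda$ are regular and greater than $\kappa$.

(3) Apply (1) to the given set, and let $D$ be the intersection of all dense open subsets of $\mathbb P$ that belong to $X$.
\end{proof}

Suppose that $\mathbb P$ is as in Clause~(3) and that $H$ is $\mathbb P$-generic over $M_m$.
We write $j_{m,n}(H)$ for the filter on $j_{m,n}(\mathbb P)$ generated by $j_{m,n}[H]$.
By the lemma, this filter is generic over $M_n$. So $j_{m,n}$ lifts to an elementary embedding from $M_m[H]$ to $M_n[j_{m,n}(H)]$, for which we keep the same name.

Next, put
$$Z:=\{j(f)(\kappa)\mid f:\kappa\to V\}.$$
This is an elementary substructure of $M$ that contains $\kappa$ and includes the range of $j$.
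It is closed under $\kappa$-sequences, since $\langle j(f_\xi)(\kappa)\mid\xi<\kappa\rangle=j(f)(\kappa)$ for $f(\rho):=\langle f_\xi(\rho)\mid\xi<\rho\rangle$.

\begin{lemma}\label{guiding}
Let $\delta:=(\lambda^+)^M$ and $\mathbb L:=\Col(\delta,{<}j(\kappa))^M$.
In $V$, there is a filter $g$ that is $\mathbb L$-generic over $M$.
\end{lemma}
\begin{proof}
Note that $\lambda,\mathbb L\in Z$.
As $\mathbb L$ has the $j(\kappa)$-cc in $M$, every maximal antichain of $\mathbb L$ that lies in $Z$ has the form $j(f)(\kappa)$ with $f:\kappa\to V_\kappa$.
So there are at most $2^\kappa=\mu$ of them.
Using the closure of $Z$ at limit stages, build a decreasing $\mu$-sequence in $\mathbb L\cap Z$ that gets below a member of each of these antichains.
The filter $g$ that it generates meets every dense open set in $Z$.

Now let $D=j(f)(a)$ be any dense open subset of $\mathbb L$ in $M$.
Let $D'$ be the intersection of all dense open subsets of $\mathbb L$ of the form $j(f)(b)$ with $b<\lambda$.
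Then $D'\in Z$, and $D'$ is dense open because $\mathbb L$ is $\delta$-closed in $M$. So $g$ meets $D'\s D$.
\end{proof}

\section{Adding a club and a function}\label{sec:poset}

In this section, we analyze a single step of the iteration.

\begin{definition}
The poset $\mathbb Q$ consists of all pairs $q=(c_q,k_q)$ such that:
\begin{itemize}
\item $c_q$ is a closed bounded subset of $\mu$, possibly empty;
\item $k_q$ is a partial function from $\lambda$ to $\kappa$ of size at most $\kappa$.
\end{itemize}
We let $q'\le q$ iff $c_{q'}$ end-extends $c_q$ and $k_{q'}\supseteq k_q$. Next, let
$$\mathbb R:=\{r\in j(\mathbb Q)\cap Z\mid c_r\cap j[E^\mu_\kappa]=\emptyset\},$$
with the ordering of $j(\mathbb Q)$. Finally, let $\mathbb P_0:=\mathbb R$ and $\mathbb P_{n+1}:=\mathbb P_n\times\mathbb Q$.
\end{definition}

Thus $\mathbb P_n=\mathbb R\times\mathbb Q^n$, and we regard all of these as posets of $V$.
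By density, a generic filter $Q\s\mathbb Q$ gives a club $C_Q:=\bigcup_{q\in Q}c_q$ in $\mu$ and a total function $K_Q:=\bigcup_{q\in Q}k_q$ from $\lambda$ to $\kappa$.
We use the same notation for the images of $\mathbb Q$ under our embeddings.

\begin{lemma}\label{basic}
\hfill
\begin{enumerate}
\item Every directed subset of $\mathbb Q$ of size at most $\kappa$ has a greatest lower bound.
\item Every directed subset of $\mathbb R$ of size at most $\kappa$ has a greatest lower bound in $j(\mathbb Q)$, and this bound belongs to $\mathbb R$.
\item Each $\mathbb P_n$ is $\mu$-directed-closed, has size at most $\lambda$, and has the $\lambda$-cc.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take unions in both coordinates, and add the supremum of the first union if it is missing.

(2) The directed set belongs to $Z$, and hence so does its greatest lower bound.
If a supremum was added, then its cofinality in $M$ is at most $\kappa$,
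whereas the members of $j[E^\mu_\kappa]$ have cofinality $j(\kappa)$ in $M$.

(3) The closure follows from (1) and (2), and the size from $\lambda^\kappa=\lambda$.
For the chain condition, represent each $(r,q_0,\dots,q_{n-1})\in\mathbb P_n$ by a function $f:\kappa+n\to\mathbb Q$,
where $j(f\mathbin{\upharpoonright}\kappa)(\kappa)=r$ and $f(\kappa+l)=q_l$.
Call $\bigcup_{\rho}\dom(k_{f(\rho)})$ the \emph{support} of $f$; it has size at most $\kappa$.
Suppose that $\lambda$ many such functions are given.
As $\mu^\kappa=\mu$, we may assume that their supports form a $\Delta$-system, with root $x$.
For the same reason, we may find two of them, $f$ and $f'$, such that for all $\rho$,
we have $c_{f(\rho)}=c_{f'(\rho)}$ and $k_{f(\rho)}\mathbin{\upharpoonright}x=k_{f'(\rho)}\mathbin{\upharpoonright}x$.
Then $\rho\mapsto(c_{f(\rho)},k_{f(\rho)}\cup k_{f'(\rho)})$ represents a common extension in $\mathbb P_n$.
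\end{proof}

Call $q'\in\mathbb Q$ a \emph{variant} of $q\in\mathbb Q$ iff $q'$ is obtained from $q$ by changing fewer than $\kappa$ values of $k_q$.

\begin{lemma}[Woodin's surgery argument]\label{surgery}
If $D\s\mathbb P_n\times\mathbb Q$ is dense open, then so is
$$D^*:=\{(p,q)\mid (p,q')\in D\text{ for every variant }q'\text{ of }q\}.$$
\end{lemma}
\begin{proof}
If $q_1\le q$, then every variant of $q_1$ extends a variant of $q$. So $D^*$ is open.

A \emph{patch} for $q$ is a partial function $e$ from $\dom(k_q)$ to $\kappa$ of size less than $\kappa$.
Write $q^e$ for the result of overwriting $k_q$ with $e$.
Given $(p,q)$ and a patch $e$ for $q$, there is $(p_1,q_1)\le(p,q)$ with $(p_1,q_1^e)\in D$:
extend $(p,q^e)$ into $D$, and then restore the old values on $\dom(e)$.
As $D$ is open, every extension of $(p_1,q_1)$ has the same property.
There are at most $\kappa$ patches for $q$, so by $\mu$-closure a single extension of $(p,q)$ takes care of all of them.

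Now, below any given condition, build a decreasing sequence $\langle(p_\xi,q_\xi)\mid\xi<\kappa\rangle$
in which $(p_{\xi+1},q_{\xi+1})$ takes care of all patches for $q_\xi$.
Let $p$ be a lower bound of the $p_\xi$'s, and let $q$ be the greatest lower bound of the $q_\xi$'s.
As $\kappa$ is regular, every patch for $q$ is a patch for some $q_\xi$. So $(p,q)\in D^*$.
\end{proof}

For $r\in\mathbb R$, let $r^*$ be the result of changing the value of $k_r$ at $j(\alpha)$ to $\alpha$, for each $\alpha<\lambda$ with $j(\alpha)\in\dom(k_r)$.
If $r=j(f)(\kappa)$ with $f:\kappa\to\mathbb Q$, then each such $\alpha$ lies in $\bigcup_{\rho<\kappa}\dom(k_{f(\rho)})$, so at most $\kappa$ values are changed.
Since $M$ is closed under $\kappa$-sequences and $\lambda<j(\kappa)$, it follows that $r^*\in j(\mathbb Q)$,
and that $r^*$ is a variant of $r$ in the sense of $M$.
The map $r\mapsto r^*$ is order-preserving.

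\begin{lemma}\label{key}
Let $H$ be $\mathbb P_n$-generic over $V$, and let $Q$ be the filter on $j(\mathbb Q)$ generated by $\{r^*\mid (r,s)\in H\text{ for some }s\in\mathbb Q^n\}$. Then:
\begin{enumerate}
\item $j(H)\times Q$ is $j(\mathbb P_{n+1})$-generic over $M$;
\item $j(\alpha)\notin C_Q$ for every $\alpha\in E^\mu_\kappa$;
\item $K_Q(j(\alpha))=\alpha$ for every $\alpha<\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The point is that a condition in $\mathbb R$ can absorb $\kappa$ many conditions in $\mathbb Q$.

\begin{claim}
For every dense open $D\s\mathbb P_n\times\mathbb Q$, there are densely many $p=(r,s)$ in $\mathbb P_n$ such that $(j(p),r)\in j(D)$.
\end{claim}
\begin{proof}
Let $p_0\in\mathbb P_n$. By recursion on $\rho<\kappa$, we define a decreasing sequence of conditions $p_\rho=(r_\rho,s_\rho)$ in $\mathbb P_n$,
functions $f_\rho:\kappa\to\mathbb Q$, and conditions $q_\rho\le b_\rho$ in $\mathbb Q$.
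For a limit $\rho$, we let $p_\rho$ be any lower bound of the earlier conditions. Given $p_\rho$, proceed as follows.
\begin{itemize}
\item Choose $f_\rho$ with $j(f_\rho)(\kappa)=r_\rho$.
\item If $\{f_\xi(\rho)\mid\xi<\rho\}$ is nonempty and directed, let $b_\rho$ be its greatest lower bound. Otherwise, let $b_\rho:=(\emptyset,\emptyset)$.
\item Choose $\gamma_\rho<\mu$ greater than all members of $c_{b_\rho}\cup\bigcup_{\xi<\rho}c_{q_\xi}$.
\item Choose $(p_{\rho+1},q_\rho)\in D$ with $p_{\rho+1}\le p_\rho$ and $q_\rho\le(c_{b_\rho}\cup\{\gamma_\rho\},k_{b_\rho})$.
\end{itemize}
The set $a_\rho:=c_{q_\rho}\setminus c_{b_\rho}$ has minimum $\gamma_\rho$, so the $a_\rho$'s are pairwise disjoint.

Apply $j$ to the sequences $\langle q_\rho\mid\rho<\kappa\rangle$, $\langle b_\rho\mid\rho<\kappa\rangle$ and $\langle a_\rho\mid\rho<\kappa\rangle$,
and let $r$, $b$ and $a$ be the respective terms with index $\kappa$.
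Then $r\in j(\mathbb Q)\cap Z$, $r\le b$ and $c_r=c_b\cup a$.
By elementarity, $b$ is the greatest lower bound of the directed set
$$\{j(f_\xi)(\kappa)\mid\xi<\kappa\}=\{r_\xi\mid\xi<\kappa\}.$$
So $b\in\mathbb R$ by Lemma~\ref{basic}(2).
For each $\alpha<\mu$, the set $\{\rho<\kappa\mid\alpha\in a_\rho\}$ has at most one element, so its image under $j$ does not contain $\kappa$; that is, $j(\alpha)\notin a$.
Therefore $r\in\mathbb R$, and $r$ extends every $r_\xi$.

Let $s$ be a lower bound of the $s_\rho$'s, and put $p:=(r,s)\le p_0$.
As $D$ is open, $(p,q_\rho)\in D$ for \emph{every} $\rho<\kappa$. Applying $j$, we get $(j(p),r)\in j(D)$.
\end{proof}

By Lemma~\ref{cover}(3), to prove Clause~(1) it suffices to show that $j(H)\times Q$ meets $j(D)$ for every dense open $D\s\mathbb P_n\times\mathbb Q$ in $V$.
By Lemma~\ref{surgery} and the claim, there is $p=(r,s)\in H$ with $(j(p),r)\in j(D^*)$.
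As $r^*$ is a variant of $r$, the condition $(j(p),r^*)$ belongs to $j(D)$, and it also belongs to $j(H)\times Q$.

Clause~(2) holds by the definition of $\mathbb R$.
By Clause~(1), $K_Q$ is total on $j(\lambda)$, so Clause~(3) holds by the definition of $r^*$.
\end{proof}

\section{The model and its cardinal arithmetic}\label{sec:model}

\begin{setup}
Let $\mathbb L_0:=\Col(\omega_1,{<}\kappa)$, and let $H_0\times g_0$ be $(\mathbb P_0\times\mathbb L_0)$-generic over $V$.
From now on, we work in $N_0:=V[H_0][g_0]$.
As the forcing is $\omega_1$-closed, every countable sequence of elements of $V$ belongs to $V$.
\end{setup}

\subsection{Defining the model}
Suppose that $H_n$ is $j_n(\mathbb P_n)$-generic over $M_n$.
Let $Q_n$ be the filter obtained by applying Lemma~\ref{key} to $H_n$ over $M_n$, with $j_{n,n+1}$ in the role of $j$. Then
$$H_{n+1}:=j_{n,n+1}(H_n)\times Q_n$$
is $j_{n+1}(\mathbb P_{n+1})$-generic over $M_{n+1}$. This defines $H_n$ for all $n<\omega$.
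Put $\bar H_n:=j_{n,\omega}(H_n)$ and $\bar Q_n:=j_{n+1,\omega}(Q_n)$.
Then $\bar H_{n+1}=\bar H_n\times\bar Q_n$, and we have elementary embeddings
$$j_{n,\omega}:M_n[H_n]\to M_\omega[\bar H_n].$$
Consider the club $C_n:=C_{\bar Q_n}$ in $\mu_\omega$ and the function $K_n:=K_{\bar Q_n}$ from $\lambda_\omega$ to $\kappa_\omega$.
Applying $j_{n+1,\omega}$ to Clauses (2) and (3) of Lemma~\ref{key}, and recalling that $\lambda_n<\crit(j_{n+1,\omega})$, we get
\begin{align}
j_{n,\omega}(\alpha)&\notin C_n&&\text{for all }\alpha\in(E^{\mu_n}_{\kappa_n})^{M_n},\label{eqC}\\
K_n(j_{n,\omega}(\alpha))&=\alpha&&\text{for all }\alpha<\lambda_n.\label{eqK}
\end{align}

We turn to the collapses. With $\delta$, $\mathbb L$ and $g$ as in Lemma~\ref{guiding}, put
$$\delta_n:=j_n(\delta),\qquad \mathbb L_{n+1}:=j_n(\mathbb L)=\Col(\delta_n,{<}\kappa_{n+1})^{M_{n+1}},\qquad g_{n+1}:=j_n(g).$$
Let $\mathbb S_n:=\mathbb L_0\times\dots\times\mathbb L_n$ and $G_n:=g_0\times\dots\times g_n$.
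In $M_n$, the poset $\mathbb S_n$ is a subset of $V_{\kappa_n}$ and has size $\kappa_n$.

By induction, $G_n$ is $\mathbb S_n$-generic over $M_n$.
Indeed, $g_{n+1}$ is generic over $M_{n+1}$, and $G_n$ is generic over $M_{n+1}[g_{n+1}]$ because this model is included in $M_n$.
As $H_n$ adds no subsets to $\mathbb S_n$, the filter $G_n$ is also generic over $M_n[H_n]$. Let
$$N_n:=M_n[H_n][G_n].$$
By Lemma~\ref{basic}(3), $\mu_n$ and $\lambda_n$ are regular in $N_n$.

\begin{definition}
$W$ is the least inner model of $\zfc$ that includes $M_\omega$ and contains the sequence $\langle(\bar H_n,g_n)\mid n<\omega\rangle$.\footnote{Using a bijection from $M_\omega$,
code the sequence by a set of ordinals $A$. Then $W$ is the union of the models $L[x,A]$, where $x$ ranges over the sets of ordinals in $M_\omega$.
Any set-many of these models are included in a single one, so the union is almost universal and closed under the G\"odel operations.
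It is thus a model of $\zfc$; see \cite[Theorem~13.9]{Jech}.}
\end{definition}

\begin{lemma}\label{inclusion}
For every $n<\omega$, $W\s N_n$.
\end{lemma}
\begin{proof}
The iteration from $n$ onward is definable in $M_n$. So $M_\omega\s M_n$, and $\langle g_{m+1}\mid m\ge n\rangle=\langle j_{n,m}(g_{n+1})\mid m\ge n\rangle$ belongs to $M_n$.
The passage from $H_m$ to $H_{m+1}$ involves no choices, so $\langle H_m\mid m\ge n\rangle$ and $\langle\bar H_m\mid m\ge n\rangle$ belong to $M_n[H_n]$.
The remaining filters are factors of $G_n$ and of $\bar H_n$.
\end{proof}

\subsection{Verification}

\begin{lemma}\label{arithmetic}
In $W$, all of the following hold:
\begin{enumerate}
\item $\kappa_\omega=\aleph_\omega$, and $\gch$ holds below $\aleph_\omega$;
\item $\mu_\omega=\aleph_{\omega+1}$ and $\lambda_\omega=\aleph_{\omega+2}$;
\item $2^{\aleph_\omega}\ge\aleph_{\omega+2}$;
\item $(E^{\mu_\omega}_{\kappa_\omega})^{M_\omega}$ is nonstationary.
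\end{enumerate}
\end{lemma}
\begin{proof}
(1) The models $M_\omega$ and $M_n[H_n]$ have the same $V_{\kappa_n+1}$, hence the same nice $\mathbb S_n$-names for subsets of $\kappa_n$.
So all models between $M_\omega[G_n]$ and $N_n$ have the same subsets of $\kappa_n$.
These include $W$, $M_n[G_n]$ and $M_{n+1}[G_{n+1}]$.
It thus suffices to show, by induction on $n$, that in $M_n[G_n]$ we have $\kappa_n=\aleph_{4n+2}$ and $\gch$ holds below $\kappa_n$.

For $n=0$, this is the usual effect of $\Col(\omega_1,{<}\kappa)$.
For the inductive step, the cardinals of $M_{n+1}[g_{n+1}]$ in the interval $[\kappa_n,\kappa_{n+1}]$ are
$$\kappa_n<\mu_n<\lambda_n<\delta_n<\kappa_{n+1}.$$
In this model, $\gch$ holds at $\kappa_n$ and $\mu_n$ by Lemma~\ref{extender}(2).
It holds at $\lambda_n$ and $\delta_n=\lambda_n^+$ because $g_{n+1}$ is generic for the L\'evy collapse of an inaccessible to $\delta_n^+$.
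All of this is preserved by $\mathbb S_n$, which has size $\kappa_n$.
Up to $\kappa_n$, the induction hypothesis applies.

(2) By Lemma~\ref{cover}(2), $\cf^{N_n}(\mu_\omega)=\mu_n$ and $\cf^{N_n}(\lambda_\omega)=\lambda_n$ for every $n$.
So, by Lemma~\ref{inclusion}, the cofinalities of $\mu_\omega$ and $\lambda_\omega$ in $W$ exceed every $\kappa_n$, and hence exceed the singular cardinal $\kappa_\omega$.
These two cofinalities are distinct, because they are distinct in $N_0\supseteq W$.
As $\mu_\omega$ and $\lambda_\omega$ are the only cardinals of $M_\omega$ in the interval $(\kappa_\omega,\lambda_\omega]$, both are regular in $W$, and the clause follows.

(3) In $W$, send each $\beta<\lambda_\omega$ to $\langle K_n(\beta)\mid n<\omega\rangle\in{}^\omega\kappa_\omega$.
Any two distinct ordinals below $\lambda_\omega$ lie in the range of a single $j_{n,\omega}$, and then $K_n$ separates them by \eqref{eqK}.
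So this map is injective.

(4) By Clause~(2), $\bigcap_{n<\omega}C_n$ is a club in $\mu_\omega$, and it belongs to $W$.
Each member of $(E^{\mu_\omega}_{\kappa_\omega})^{M_\omega}$ has the form $j_{n,\omega}(\alpha)$ with $\alpha\in(E^{\mu_n}_{\kappa_n})^{M_n}$,
so by \eqref{eqC} it lies outside this club.
\end{proof}

\section{Stationary reflection}\label{sec:reflection}

We start with a classical lemma, which goes back to Baumgartner \cite{Baum} and Shelah \cite{Shelah}.
It is a theorem of $\zfc$, and we shall apply it with $M_n[H_n]$ as the ground model.

\begin{lemma}\label{levy}
Suppose that $\theta$ is supercompact, that $\sigma<\theta$ is regular and uncountable, and that $\mathbb S$ is a poset of size less than $\sigma$.
Let $\nu:=\theta^+$.
Then $\Col(\sigma,{<}\theta)\times\mathbb S$ forces that any finitely many stationary subsets of $(E^\nu_{<\sigma})^V$ reflect at a common ordinal $\gamma<\nu$ of cofinality $\sigma$.
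\end{lemma}
\begin{proof}
Let $G$ be $\Col(\sigma,{<}\theta)$-generic.
A stationary subset of $\nu$ in an extension of $V[G]$ by $\mathbb S$ is the union of at most $|\mathbb S|$ sets from $V[G]$, one of which is stationary.
Also, $\mathbb S$ preserves the regularity of $\sigma$ and the stationary subsets of ordinals of cofinality $\sigma$.
So we may ignore $\mathbb S$. Work in $V[G]$, where $\theta^{<\sigma}=\theta$, and let $\mathcal T$ be a finite family of stationary subsets of $E^\nu_{<\sigma}$.

\begin{claim}
Every $T\in\mathcal T$ remains stationary in the ordinal $\nu$ after any $\sigma$-closed forcing.
\end{claim}
\begin{proof}
Suppose that $p$ forces $\dot C$ to be a club in $\nu$.
For a large regular $\chi$ and a well-ordering $\lhd$ of $H_\chi$, pick $X\prec(H_\chi,\in,\lhd)$ that contains the forcing, $p$ and $\dot C$,
such that $\theta+1\s X$ and $\alpha:=X\cap\nu\in T$.
As $\theta^{<\sigma}=\theta$, every bounded subset of $\alpha$ of size less than $\sigma$ belongs to $X$.
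Let $\langle\alpha_\xi\mid\xi<\cf(\alpha)\rangle$ be increasing and cofinal in $\alpha$.
Recursively, let $(p_\xi,\beta_\xi)$ be the $\lhd$-least pair such that $p_\xi$ extends $p$ and all earlier $p_\eta$,
$\alpha_\xi<\beta_\xi<\nu$, and $p_\xi$ forces $\beta_\xi\in\dot C$.
This pair is definable from $\{\alpha_\eta\mid\eta\le\xi\}$ and parameters in $X$, so $\beta_\xi<\alpha$.
A lower bound of the $p_\xi$'s then forces $\alpha\in\dot C$.
\end{proof}

Let $e:V\to N$ witness that $\theta$ is $\nu$-supercompact.
Let $G'$ be generic over $V[G]$ for the $\sigma$-closed poset $\Col(\sigma,[\theta,e(\theta)))$, and lift $e$ to $e:V[G]\to N[G][G']$.
As $e\mathbin{\upharpoonright}\nu\in N$, the ordinal $\gamma:=\sup e[\nu]$ is below $e(\nu)$, and it has cofinality $\sigma$ in $N[G][G']$.
The map $e$ is continuous at all points of $E^\nu_{<\sigma}$.
So, by the claim and $(\dagger)$, for each $T\in\mathcal T$ the set $e[T]\s e(T)\cap\gamma$ is stationary in $\gamma$,
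in $V[G][G']$ and hence in $N[G][G']$. The conclusion follows by elementarity.
\end{proof}

For a set $S\s\mu_\omega$ in $W$, put
$$S^{(n)}:=\{\alpha<\mu_n\mid j_{n,\omega}(\alpha)\in S\}.$$
By Lemma~\ref{inclusion}, $S^{(n)}\in N_n$.
The next lemma is the reason for putting all of $\bar H_n$ into $W$.

\begin{lemma}\label{traces}
If $S\s\mu_\omega$ is stationary in $W$, then $S^{(n)}$ is stationary in $N_n$ for all but finitely many $n<\omega$.
\end{lemma}
\begin{proof}
Suppose that the set $I$ of exceptions is infinite. Let $n\in I$.
As $\mathbb S_n$ has size $\kappa_n$, already $M_n[H_n]$ contains a club in $\mu_n$ that is disjoint from $S^{(n)}$.
Fix a $j_n(\mathbb P_n)$-name for it in $M_n$ that every condition forces to be a club.
By Lemma~\ref{cover}(1), this name belongs to $j_n(X)$ for some $X\in V$ of size at most $\kappa$.
We may assume that $X$ consists of $\mathbb P_n$-names that every condition forces to be clubs in $\mu$.
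Let $\tau_n\in V$ be a $\mathbb P_n$-name for the intersection of these clubs.
Then $\tau_n$ is forced to be a club in $\mu$, and
\begin{equation}\label{eqtau}
j_n(\tau_n)_{H_n}\cap S^{(n)}=\emptyset.
\end{equation}

The countable sequence $\langle\tau_n\mid n\in I\rangle$ belongs to $V$, so $\langle j_\omega(\tau_n)\mid n\in I\rangle$ belongs to $M_\omega$.
Hence
$$C:=\bigcap_{n\in I}j_\omega(\tau_n)_{\bar H_n}$$
belongs to $W$ and is a club in $\mu_\omega$. Pick $\beta\in C\cap S$.
As $I$ is infinite, $\beta=j_{n,\omega}(\alpha)$ for some $n\in I$ and $\alpha<\mu_n$. Then $\alpha\in S^{(n)}$.
By the elementarity of $j_{n,\omega}:M_n[H_n]\to M_\omega[\bar H_n]$, also $\alpha\in j_n(\tau_n)_{H_n}$.
This contradicts \eqref{eqtau}.
\end{proof}

\begin{theorem}\label{reflection}
In $W$, any finitely many stationary subsets of $\mu_\omega$ reflect at a common ordinal below $\mu_\omega$.
\end{theorem}
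\begin{proof}
Let $\mathcal S$ be a finite family of stationary subsets of $\mu_\omega$ in $W$.
By Lemma~\ref{arithmetic}(4), we may shrink each $S\in\mathcal S$ so that it consists of limit ordinals of a single $M_\omega$-cofinality, which is less than $\kappa_\omega$.
Fix $m<\omega$ such that these finitely many cofinalities are less than $\kappa_m$.
By Lemma~\ref{traces}, fix $n>m$ such that $S^{(n)}$ is stationary in $N_n$ for every $S\in\mathcal S$.
As $j_{n,\omega}(\kappa_m)=\kappa_m$, the members of each $S^{(n)}$ have $M_n$-cofinality less than $\kappa_m$, hence less than $\delta_{n-1}$.

In $M_n$, the supercompactness of $\kappa_n$ is indestructible. So, by Lemma~\ref{basic}(3), $\kappa_n$ is supercompact in $M_n[H_n]$.
The model $N_n$ is an extension of $M_n[H_n]$ by $\Col(\delta_{n-1},{<}\kappa_n)\times\mathbb S_{n-1}$, and $|\mathbb S_{n-1}|=\kappa_{n-1}<\delta_{n-1}$.
By Lemma~\ref{levy}, there is $\gamma<\mu_n$ such that, in $N_n$, $\cf(\gamma)=\delta_{n-1}$ and every $S^{(n)}$ reflects at $\gamma$.

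Since $\kappa_n$ is regular in $N_n$, the $M_n$-cofinality of $\gamma$ is not $\kappa_n$, so it is less than $\kappa_n$.
Thus $j_{n,\omega}$ is continuous at $\gamma$, as well as at every point of every $S^{(n)}$.
By $(\dagger)$, applied in $N_n$, every $S\in\mathcal S$ reflects at $j_{n,\omega}(\gamma)<\mu_\omega$ in the sense of $N_n$.
As $W\s N_n$, the same is true in $W$.
\end{proof}

\section{A proof of the Main Theorem}\label{sec:main}

At this point, all that is needed for the consistency result is in place.
To obtain a forcing extension, we use the following theorem.

\begin{fact}[Bukovsk\'y, \cite{Buk73}; see also \cite{Buk17}]\label{bukovsky}
Let $U\s U'$ be transitive models of $\zfc$ with the same ordinals, and let $\theta$ be an infinite cardinal of $U$.
Suppose that every function $F\in U'$ from an ordinal to the ordinals is included in a relation $\Gamma\in U$
whose sections $\{\eta\mid(\xi,\eta)\in\Gamma\}$ all have size at most $\theta$ in $U$.
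Then $U'$ is a set-generic extension of $U$.
\end{fact}

\begin{lemma}\label{generic}
$W$ is a set-generic extension of $M_\omega$.
\end{lemma}
\begin{proof}
We verify the hypothesis of Fact~\ref{bukovsky} with $\theta:=\lambda_\omega$. Given $F\in W$ and $n<\omega$, put
$$F_n:=\{(\xi,\eta)\mid(j_{n,\omega}(\xi),j_{n,\omega}(\eta))\in F\}.$$
This is a function in $N_n$, and $N_n$ is an extension of $M_n$ by a poset of size at most $\lambda_n$.
So $F_n$ is included in a relation of $M_n$ whose sections have size at most $\lambda_n$ there.
By Lemma~\ref{cover}(1), this relation belongs to $j_n(X_n)$, where $X_n\in V$ is a family of at most $\kappa$ relations with sections of size at most $\lambda$.
The sequence $\langle X_n\mid n<\omega\rangle$ belongs to $V$.
So $\Gamma:=\bigcup_{n<\omega}\bigcup X_n$ is a relation of $V$ with sections of size at most $\lambda$, and $F_n\s j_n(\Gamma)$ for all $n$.
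Therefore $F=\bigcup_{n<\omega}j_{n,\omega}[F_n]\s j_\omega(\Gamma)$.
\end{proof}

\begin{theorem}
If there is a supercompact cardinal, then in some forcing extension $\gch$ holds below $\aleph_\omega$, $2^{\aleph_\omega}=\aleph_{\omega+2}$,
and any finitely many stationary subsets of $\aleph_{\omega+1}$ reflect at a common ordinal below $\aleph_{\omega+1}$.
\end{theorem}
\begin{proof}
Let $\kappa$ be supercompact.
By Laver's theorem \cite{Laver}, there is a set-forcing extension in which $\kappa$ is supercompact and remains so after any $\kappa$-directed-closed forcing.
Over it, force with $\Add(\kappa^+,1)$ and then with $\Add(\kappa^{++},1)$.
This gives $2^\kappa=\kappa^+$ and $2^{\kappa^+}=\kappa^{++}$.
It also preserves the indestructibility, because a two-step iteration of $\kappa$-directed-closed forcings is $\kappa$-directed-closed.
So we may assume that $V$ satisfies Setup~\ref{sec:iteration}.

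Let $\varphi$ be the desired conclusion, with $2^{\aleph_\omega}\ge\aleph_{\omega+2}$ in place of the equality.
By Lemma~\ref{arithmetic} and Theorem~\ref{reflection}, $W\models\varphi$.
By Lemma~\ref{generic}, $M_\omega$ satisfies that some poset forces $\varphi$.
By the elementarity of $j_\omega$, so does $V$.

Force $\varphi$ over $V$, and then force with $\Col(\aleph_{\omega+2},2^{\aleph_\omega})$.
The last step adds no sequences of ordinals of length $\aleph_{\omega+1}$.
So it preserves $\varphi$, and it makes $2^{\aleph_\omega}$ equal to $\aleph_{\omega+2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baum} J.~E. Baumgartner, \emph{A new class of order types}, Ann. Math. Logic \textbf{9} (1976), 187--222.

\bibitem{BS} T.~Benhamou and D.~Sinapova, \emph{Stationary reflection and the failure of SCH at $\aleph_{\omega_1}$}, arXiv:2411.09048.

\bibitem{BHU} O.~Ben-Neria, Y.~Hayut and S.~Unger, \emph{Stationary reflection and the failure of the SCH}, J. Symb. Log. \textbf{89} (2024), 1--26.

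\bibitem{Buk73} L.~Bukovsk\'y, \emph{Characterization of generic extensions of models of set theory}, Fund. Math. \textbf{83} (1973), 35--46.

\bibitem{Buk17} L.~Bukovsk\'y, \emph{Generic extensions of models of ZFC}, Comment. Math. Univ. Carolin. \textbf{58} (2017), 347--358.

\bibitem{Cummings} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{Easton} W.~B. Easton, \emph{Powers of regular cardinals}, Ann. Math. Logic \textbf{1} (1970), 139--178.

\bibitem{Gitik} M.~Gitik, \emph{Reflection and not SCH with overlapping extenders}, Arch. Math. Logic \textbf{61} (2022).

\bibitem{GM} M.~Gitik and M.~Magidor, \emph{The singular cardinal hypothesis revisited}, Set Theory of the Continuum, Springer, 1992, 243--279.

\bibitem{Hayut} Y.~Hayut, \emph{Prikry type forcings and the Bukovsk\'y--Dehornoy phenomena}, arXiv:2308.05553.

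\bibitem{HU} Y.~Hayut and S.~Unger, \emph{Stationary reflection}, J. Symb. Log. \textbf{85} (2020), 937--959; arXiv:1804.11329.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Laver} R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem{Mag77} M.~Magidor, \emph{On the singular cardinals problem II}, Ann. of Math. (2) \textbf{106} (1977), 517--547.

\bibitem{Mag82} M.~Magidor, \emph{Reflecting stationary sets}, J. Symb. Log. \textbf{47} (1982), 755--771.

\bibitem{Mer} C.~Merimovich, \emph{Prikry on extenders, revisited}, Israel J. Math. \textbf{160} (2007), 253--280.

\bibitem{Oren} I.~Oren, \emph{Stationary reflection using ancestrally forced conditions}, arXiv:2607.28350.

\bibitem{PartII} A.~Poveda, A.~Rinot and D.~Sinapova, \emph{Sigma-Prikry forcing II: Iteration scheme}, arXiv:1912.03336.

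\bibitem{PartIII} A.~Poveda, A.~Rinot and D.~Sinapova, \emph{Sigma-Prikry forcing III: Down to $\aleph_\omega$}, arXiv:2209.10501.

\bibitem{Sharon} A.~Sharon, \emph{Weak squares, scales, stationary reflection and the failure of SCH}, Ph.D. thesis, Tel Aviv University, 2005.

\bibitem{Shelah} S.~Shelah, \emph{On successors of singular cardinals}, Logic Colloquium '78, North-Holland, 1979, 357--380.

\bibitem{Silver} J.~Silver, \emph{On the singular cardinals problem}, Proceedings of the International Congress of Mathematicians (Vancouver, 1974), vol.~1, 1975, 265--268.

\end{thebibliography}
\end{document}
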